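\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\D}{\mathrm{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The trace lemma from Poisson's formula]
{The Trace Lemma with Angular Regularity from Poisson's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two-sided dual trace estimate of Fang and
Wang, in all dimensions and for all admissible exponents. For one
integrable weight, the weighted $L^2$ norm of $\widehat{g\,d\sigma}$ can be
read off from Poisson's formula for the ball, and the power weights are
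averages of its dilates. The proof needs no Bessel functions, Funk--Hecke
formula, orthogonal polynomials or Stirling's formula. The generalized
Morawetz estimates, including the local endpoint, and the weighted
Strichartz estimates follow.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Many estimates for the wave and Schr\"odinger equations improve when the
data are radial, and the improvement often survives if symmetry is replaced
by smoothness in the angular variable. Fang--Wang \cite{FW} derived a family
of such estimates from one sharp statement about Fourier transforms of
densities on the sphere, and applied them to the Strauss conjecture. The
usual proofs of this statement go through integrals of special functions.
Here we obtain it from the Poisson integral formula and the Fourier
transform of a Gaussian.

Let $n\ge2$, and write $x=\rho\om\in\bR^n$ with $\rho\ge0$ and
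$\om\in S^{n-1}$. Let $\sigma$ be surface measure on $S^{n-1}$, and
$L^2_\om=L^2(S^{n-1},\sigma)$. Put
\[
\Omega_{ij}=x_i\partial_j-x_j\partial_i,\quad
\Delta_\om=\sum_{i<j}\Omega_{ij}^2,\quad
\La_\om=\sqrt{1-\Delta_\om},\quad \D=\sqrt{-\Delta}.
\]
Our Fourier transform is $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and we
abbreviate
\[
Eg(x)=\widehat{g\,d\sigma}(x)
=\int_{S^{n-1}}e^{-ix\cdot\theta}g(\theta)\,d\sigma(\theta).
\]
The constants implicit in $\lesssim$ and $\simeq$ depend only on $n$ and the
exponents.

\medskip\noindent$\bullet$ \textbf{The Trace Lemma}\medskip

The result to be proved is Theorem 1.1 of \cite{FW}.

\begin{thm}[Fang--Wang]\label{thm-trace}
If $n\ge2$ and $1<b<n$, then every $g\in L^2_\om$ satisfies
\begin{equation}\label{est-trace}
\big\|\La_\om^{\frac{b-1}2}|x|^{-\frac b2}\widehat{g\,d\sigma}\big\|_{L^2_x}
\simeq\|g\|_{L^2_\om}.
\end{equation}
\end{thm}

The idea is to choose an integrable weight whose Fourier transform is a
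multiple of $(\tau+|\xi|^2)^{-n/2}$. At $\xi=\om-\theta$ this function is a
multiple of the Poisson kernel of the ball. It therefore acts on a spherical
harmonic by evaluating a homogeneous polynomial at an interior point. One
integration in $\tau$ then gives \eqref{est-trace}.

\begin{rem}
The upper bound for $n\ge3$ goes back to Hoshiro \cite{Ho}. The proof in
\cite{FW} expresses $Eg$ through Bessel functions, quotes the
Weber--Schafheitlin integral, and finishes with Stirling's formula. The
quoted integral carries the difficulty; a simplified derivation, through the
Fresnel and Selberg integrals, is in Kadankova--Simon--Wang \cite{KSW}.

A second proof, with optimal constants, is due to Bez--Machihara--Sugimoto
\cite{BMS}, building on Bez--Sugimoto \cite{BS}; see also \cite{BSS,BS2}. It
uses the distributional Fourier transform of $|x|^{-b}$ to reach the
singular kernel $|\om-\theta|^{b-n}$. It then applies the Funk--Hecke
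theorem, the value of an integral of Gegenbauer polynomials, and Stirling's
formula.

The proof below shares with these the decomposition into spherical
harmonics, and with the second the step of multiplying out a square. It uses
none of the other tools just listed. Its kernels on the sphere are smooth,
and every exchange of integrals is covered by Fubini's or Tonelli's theorem.
\end{rem}

\begin{rem}
The ingredients are classical. Our weight is, up to normalization, the
kernel of $(\tau-\Delta)^{-n/2}$, written as a superposition of Gaussians as
in Stein \cite[Ch.~V, \S3]{St}. That the Riesz potential on the sphere is a
fractional integral, in the radius, of the Poisson integral is known from
the theory of spherical fractional integrals, for which see Rubin \cite{Ru}.
Our integration in $\tau$ is the counterpart of that fact on the side of the
weights. De N\'apoli--Stinga \cite{DS} also use the Poisson kernel of the
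ball to study fractional operators on the sphere. In Bessel notation,
Lemma \ref{lem-key} below is a classical integral of $K_0J_\nu^2$. What this
paper contributes is the resulting direct proof of Theorem \ref{thm-trace},
which we have not seen elsewhere.
\end{rem}

The next corollary contains the trace inequality itself and a substitute for
the excluded exponent $b=1$.

\begin{coro}\label{cor-trace}
For $1<b<n$ and Schwartz functions $f$,
\begin{equation}\label{est-sob}
\sup_{\rho>0}\rho^{\frac{n-b}2}\|f(\rho\,\cdot)\|_{L^2_\om}
\lesssim\big\|\D^{\frac b2}\La_\om^{\frac{1-b}2}f\big\|_{L^2_x}.
\end{equation}
For $g\in L^2_\om$,
\begin{equation}\label{est-AH}
\sup_{x_0,R}R^{-\frac12}\|Eg\|_{L^2(B(x_0,R))}\lesssim\|g\|_{L^2_\om}.
\end{equation}
\end{coro}

\begin{rem}
The bound \eqref{est-AH} is due to Agmon--H\"ormander \cite{AH}, who treat
general surfaces. It is a separate input in \cite{FW}. Here it comes from
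the same identity as Theorem \ref{thm-trace}.
\end{rem}

\medskip\noindent$\bullet$ \textbf{Morawetz and Weighted Strichartz
Estimates}\medskip

We also recover Theorems 1.5 and 1.6 of \cite{FW}.

\begin{thm}[Fang--Wang]\label{thm-evol}
Let $1<b<n$, $a>0$ and $2\le q\le\infty$. If $f$ is a Schwartz function and
$u=e^{it\D^a}f$, then
\begin{align}
\big\||x|^{-\frac b2}u\big\|_{L^2_{t,x}}
&\simeq\big\|\D^{\frac{b-a}2}\La_\om^{\frac{1-b}2}f\big\|_{L^2_x},
\label{est-mor}\\
\sup_{x_0,R}R^{-\frac12}\|u\|_{L^2(\bR\times B(x_0,R))}
&\lesssim\big\|\D^{\frac{1-a}2}f\big\|_{L^2_x},
\label{est-loc}\\
\big\||x|^{\frac n2-\frac nq-\frac b2}u\big\|_{L^q_{t,\rho^{n-1}d\rho}L^2_\om}
&\lesssim\big\|\D^{\frac b2-\frac aq}\La_\om^{\frac{1-b}2}f\big\|_{L^2_x}.
\label{est-str}
\end{align}
The norms are allowed to be infinite.
\end{thm}

Section \ref{sec-pre} recalls the standard facts that we use. Section
\ref{sec-trace} proves Theorem \ref{thm-trace}. Section \ref{sec-app}, which
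is not needed for that proof, derives Corollary \ref{cor-trace} and Theorem
\ref{thm-evol}.

\section{Preliminary}\label{sec-pre}

We use three textbook facts; see \cite[Chs.~I, II and IV]{SW}. The first is
the Gaussian integral
\begin{equation}\label{gauss}
\int_{\bR^n}e^{-|x|^2/(4s)}e^{-ix\cdot\xi}\,dx=(4\pi s)^{n/2}e^{-s|\xi|^2},
\qquad s>0.
\end{equation}

The second is the orthogonal decomposition $L^2_\om=\bigoplus_{k\ge0}\cH_k$,
where $\cH_k$ consists of the restrictions to $S^{n-1}$ of the homogeneous
harmonic polynomials of degree $k$. The space $\cH_k$ is the eigenspace of
$-\Delta_\om$ for the eigenvalue $k(k+n-2)$. If $P_k$ is the projection onto
it, then
\[
\La_\om^s=\sum_k\ell_k^sP_k,\qquad \ell_k=\sqrt{1+k(k+n-2)}\simeq1+k.
\]
These operators act on functions on $\bR^n$ sphere by sphere.

The third is Poisson's formula, which recovers a harmonic function in the
ball from its boundary values. For a homogeneous harmonic polynomial it
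reads
\begin{equation}\label{poisson}
\frac{\Ga(n/2)}{2\pi^{n/2}}\int_{S^{n-1}}\frac{1-r^2}{|r\om-\theta|^n}\,
Y(\theta)\,d\sigma(\theta)=r^kY(\om),\qquad Y\in\cH_k,\quad 0<r<1.
\end{equation}

We also note that $E$ respects the decomposition. Applying $\Omega_{ij}$ to
$e^{-ix\cdot\theta}$ in $x$ and in $\theta$ gives opposite results, so
$\Delta_\om e^{-i\rho\om\cdot\theta}=\Delta_\theta e^{-i\rho\om\cdot\theta}$.
Since $\Delta_\theta$ is symmetric, the bounded operator
$g\mapsto Eg(\rho\,\cdot)$ on $L^2_\om$ maps each eigenspace $\cH_k$ into
itself. Thus $P_kE=EP_k$. Parseval's identity on each sphere now gives
\begin{equation}\label{orth}
\int_{\bR^n}|\La_\om^sEg|^2\,v\,dx
=\sum_k\ell_k^{2s}\int_{\bR^n}|EP_kg|^2\,v\,dx
\end{equation}
for every $g\in L^2_\om$, $s\in\bR$ and radial weight $v\ge0$.

\section{Proof of the Trace Lemma}\label{sec-trace}

\subsection{A Weight Adapted to the Poisson Kernel}
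For $\tau>0$, define
\[
w_\tau(x)=\int_0^\infty e^{-\tau s-|x|^2/(4s)}\,\frac{ds}s .
\]
This function is positive and radial. By \eqref{gauss} it is integrable,
with
\begin{equation}\label{w-hat}
\widehat{w_\tau}(\xi)
=\int_0^\infty(4\pi s)^{n/2}e^{-s(\tau+|\xi|^2)}\,\frac{ds}s
=\frac{(4\pi)^{n/2}\,\Ga(n/2)}{(\tau+|\xi|^2)^{n/2}}.
\end{equation}
For $b>0$ and $x\ne0$, integrating first in $\tau$ gives
\begin{equation}\label{w-avg}
\int_0^\infty w_\tau(x)\,\tau^{\frac b2-1}\,d\tau
=\Ga(\tfrac b2)\int_0^\infty s^{-\frac b2}e^{-|x|^2/(4s)}\,\frac{ds}s
=2^b\,\Ga(\tfrac b2)^2\,|x|^{-b}.
\end{equation}

\begin{lem}\label{lem-key}
Let $0<r<1$ and $\tau=(1-r)^2/r$. For $Y\in\cH_k$,
\begin{equation}\label{key}
\int_{\bR^n}|EY|^2\,w_\tau\,dx
=2(2\pi)^n\,\frac{r^{k+\frac n2}}{1-r^2}\,\|Y\|_{L^2_\om}^2 .
\end{equation}
\end{lem}

\begin{proof}
Since $w_\tau$ is integrable, we may multiply out the square and use
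Fubini's theorem:
\[
\int_{\bR^n}|EY|^2\,w_\tau\,dx
=\iint\widehat{w_\tau}(\theta-\om)\,Y(\theta)\,\overline{Y(\om)}\,
d\sigma(\theta)\,d\sigma(\om).
\]
For unit vectors $\om$ and $\theta$,
\[
|r\om-\theta|^2=(1-r)^2+r|\om-\theta|^2=r\,(\tau+|\om-\theta|^2).
\]
Hence \eqref{w-hat} becomes
$\widehat{w_\tau}(\theta-\om)=(4\pi r)^{n/2}\,\Ga(n/2)\,|r\om-\theta|^{-n}$.
By \eqref{poisson}, the integral of $\widehat{w_\tau}(\theta-\om)Y(\theta)$
in $\theta$ equals $2(2\pi)^nr^{k+n/2}(1-r^2)^{-1}Y(\om)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-trace}}
The map $r\mapsto\tau=(1-r)^2/r$ is a decreasing bijection from $(0,1)$ onto
$(0,\infty)$, and $|d\tau|=(1-r^2)\,r^{-2}\,dr$. Multiply \eqref{key} by
$\tau^{b/2-1}=(1-r)^{b-2}r^{1-b/2}$ and integrate in $\tau$. The factor
$1-r^2$ cancels. By \eqref{w-avg} and Tonelli's theorem, every $Y\in\cH_k$
satisfies
\begin{equation}\label{exact}
\int_{\bR^n}|EY|^2\,|x|^{-b}\,dx
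=\frac{(2\pi)^n}{2^{b-1}\Ga(b/2)^2}\,I(\mu_k)\,\|Y\|_{L^2_\om}^2,
\end{equation}
where
\[
I(\mu)=\int_0^1r^{\mu-1}(1-r)^{b-2}\,dr,\qquad \mu_k=k+\frac{n-b}2 .
\]
The hypothesis $1<b<n$ gives $\mu_0>0$ and $0<I(\mu_0)<\infty$.

To find the size of $I(\mu)$ for $\mu\ge\mu_0$, substitute $r=e^{-y/\mu}$:
\[
\mu^{b-1}I(\mu)=\int_0^\infty e^{-y}\big[\mu(1-e^{-y/\mu})\big]^{b-2}\,dy .
\]
The bracket equals $\int_0^ye^{-s/\mu}\,ds$, so it increases with $\mu$ and
is at most $y$. Whatever the sign of $b-2$, it follows that
$\mu^{b-1}I(\mu)$ lies between the two finite positive numbers
$\mu_0^{b-1}I(\mu_0)$ and $\int_0^\infty e^{-y}y^{b-2}\,dy$. Therefore
$I(\mu_k)\simeq\mu_k^{1-b}\simeq\ell_k^{1-b}$, uniformly in $k\ge0$.

Inserting \eqref{exact} into \eqref{orth}, we obtain
\begin{equation}\label{final}
\big\|\La_\om^s|x|^{-\frac b2}Eg\big\|_{L^2_x}^2
\simeq\sum_k\ell_k^{2s+1-b}\,\|P_kg\|_{L^2_\om}^2 .
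\end{equation}
For $s=\frac{b-1}2$ the right side is $\|g\|_{L^2_\om}^2$, which proves the
theorem. \qed

\begin{rem}
Formula \eqref{exact} is exact, and it agrees with the eigenvalues found in
\cite{FW,BMS}. It holds for all $b>0$ if infinite values are allowed, and so
it also shows that the range of $b$ is sharp: $I(\mu_0)=\infty$ when $b\ge n$
or $0<b\le1$. For $b=1$ the divergence comes from $|x|\ge1$, because $EY$ is
bounded. It therefore persists for $b\le0$.
\end{rem}

\section{Applications to Trace, Morawetz and Strichartz Estimates}
\label{sec-app}

Apart from the proof of \eqref{est-AH}, the deductions in this section
follow \cite{FW}. They are included for completeness. Since
\[
\hat f(\xi)=\int_0^\infty E[f(\rho\,\cdot)](\rho\xi)\,\rho^{n-1}\,d\rho,
\]
the Fourier transform commutes with each $P_k$, and hence with the powers of
$\La_\om$.

\subsection{Proof of Corollary \ref{cor-trace}}
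For \eqref{est-sob} we need only that $\hat f$ be bounded and rapidly
decreasing. For $g\in L^2_\om$, Fourier inversion gives
\[
(2\pi)^n\int_{S^{n-1}}f\,\bar g\,d\sigma
=\int\hat f\;\overline{Eg}\,d\xi
=\int\big(|\xi|^{\frac b2}\La_\om^{\frac{1-b}2}\hat f\,\big)\,
\overline{\big(|\xi|^{-\frac b2}\La_\om^{\frac{b-1}2}Eg\big)}\,d\xi .
\]
The Cauchy--Schwarz inequality and \eqref{est-trace} yield the bound in
\eqref{est-sob} at $\rho=1$. Applying it to $x\mapsto f(\rho x)$ gives the
general case.

For \eqref{est-AH} we may take $x_0=0$, after replacing $g$ by
$e^{-ix_0\cdot\theta}g$. Choose $r$ so that $\tau=R^{-2}$, that is,
$R=\sqrt r/(1-r)$. Restricting the integral that defines $w_\tau$ to
$R^2\le s\le2R^2$ shows that $w_\tau\ge e^{-9/4}\log2$ on $B(0,R)$. By
\eqref{orth} and \eqref{key},
\[
\int_{B(0,R)}|Eg|^2\,dx
\lesssim\frac{r^{n/2}}{1-r^2}\sum_kr^k\|P_kg\|_{L^2_\om}^2
\le R\,\|g\|_{L^2_\om}^2 .
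\]
This is \eqref{est-AH}. \qed

\subsection{Proof of Theorem \ref{thm-evol}}
Set $g_\la(\theta)=\hat f(\la\theta)$. In polar coordinates,
\[
u(t,x)=(2\pi)^{-n}\int_0^\infty e^{it\la^a}\,Eg_\la(-\la x)\,\la^{n-1}\,d\la .
\]
For fixed $x$, this is a Fourier integral of an integrable function of
$\la^a$. Plancherel's theorem gives, with both sides possibly infinite,
\begin{equation}\label{planch}
\int_\bR|u(t,x)|^2\,dt
=\frac{(2\pi)^{1-2n}}a\int_0^\infty|Eg_\la(-\la x)|^2\,\la^{2n-1-a}\,d\la .
\end{equation}
Integrate against $|x|^{-b}\,dx$, rescale $x$, and use \eqref{final} with
$s=0$. The result is
\[
\big\||x|^{-\frac b2}u\big\|_{L^2_{t,x}}^2
\simeq\int_0^\infty\la^{b-a}\,
\big\|\La_\om^{\frac{1-b}2}g_\la\big\|_{L^2_\om}^2\,\la^{n-1}\,d\la ,
\]
which is \eqref{est-mor}. Next, \eqref{est-AH} and a rescaling give
\[
\int_{B(x_0,R)}|Eg_\la(-\la x)|^2\,dx\lesssim R\,\la^{1-n}\|g_\la\|_{L^2_\om}^2.
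\]
Integrating \eqref{planch} over $B(x_0,R)$ therefore proves \eqref{est-loc}.

For \eqref{est-str} we use interpolation with change of measure \cite{SW58},
in the following form. If a linear map is bounded from
$L^2(|\xi|^{\gamma_0}d\xi)$ to $L^2(m)$ and from $L^2(|\xi|^{\gamma_1}d\xi)$
to $L^\infty(m)$, then it is bounded from $L^2(|\xi|^\gamma d\xi)$ to
$L^q(m)$, where $\gamma=\frac2q\gamma_0+(1-\frac2q)\gamma_1$. The same holds
for maps into $L^2_\om$-valued functions, as one sees by pairing with an
arbitrary measurable field of unit vectors.

Take $dm=dt\,d\rho/\rho$. For $\hat f\in C_c^\infty(\bR^n\setminus\{0\})$,
consider the densely defined map
\[
\La_\om^{\frac{1-b}2}\hat f\ \longmapsto\ \rho^{\frac{n-b}2}\,u(t,\rho\,\cdot).
\]
By \eqref{est-mor} it satisfies the first bound with $\gamma_0=b-a$. By
\eqref{est-sob}, applied to each $u(t,\cdot)$, it satisfies the second with
$\gamma_1=b$. The interpolated bound, with $\gamma=b-2a/q$, is
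\eqref{est-str}.

For a general Schwartz function $f$, multiply $\hat f$ by radial cutoffs in
$C_c^\infty(\bR^n\setminus\{0\})$ that take values in $[0,1]$ and tend
pointwise to $1$ away from the origin. This does not increase the right side
of \eqref{est-str}, and the corresponding solutions converge uniformly to
$u$. Fatou's lemma finishes the proof. \qed

\end{document}
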